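\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}

\title[Restricted families of projections onto planes]{Restricted families of projections onto planes: Exceptional sets and fractal sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78; 28A80}
\keywords{Orthogonal projections, Hausdorff dimension, exceptional sets, entropy}

\begin{document}
\begin{abstract}
Let $\gamma$ be a $C^2$ curve in $S^2$ with $\det(\gamma,\gamma',\gamma'')\neq0$, let $\pi_\theta$ be the projection onto $\gamma(\theta)^\perp$, and let $A\subseteq\R^3$ be analytic with Hausdorff dimension $a$. It is shown that if $A$ also has packing dimension $a$, then for $s\le\min\{2,a\}$ the set of $\theta$ with $\dim\pi_\theta(A)<s$ has dimension at most $\max\{0,s-2a/3,2s-a-1\}$, and that this is sharp. For general $A$ the same sharp bound is proved when $2s-a-1\ge3/4$, and the bound $1+s-a$ of Gan, Guo, Guth, Harris, Maldague and Wang is improved for every $s<2$ at which it is positive. It is also shown that $\dim\pi_\theta(A)=\min\{2,a\}$ almost everywhere with respect to every uniformly perfect measure on the curve.
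\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\gamma:[0,1]\to S^2$ is a $C^2$ curve such that $\det(\gamma,\gamma',\gamma'')$ does not vanish, and $\pi_\theta$ is the orthogonal projection of $\R^3$ onto $\gamma(\theta)^\perp$. Write $\dim$ for Hausdorff dimension and $\dim_P$ for packing dimension. For $A\subseteq\R^3$ let
\[ E_s(A)=\{\theta\in[0,1]:\dim\pi_\theta(A)<s\}. \]

\begin{theorem}\label{general}
Let $A\subseteq\R^3$ be analytic, let $a=\dim A$, and let $0<s\le\min\{2,a\}$. Then
\begin{equation}\label{bound1} \dim E_s(A)\le\max\left\{0,\ \frac{3s-2a}{s+\max\{0,2-a\}}\right\}, \end{equation}
and
\begin{equation}\label{bound2} \dim E_s(A)\le\max\left\{\tfrac34,\ 2s-a-1\right\}. \end{equation}
\end{theorem}

\begin{theorem}\label{regular}
If in addition $\dim_PA=a$, then
\begin{equation}\label{bound3} \dim E_s(A)\le\max\left\{0,\ s-\tfrac{2a}3,\ 2s-a-1\right\}. \end{equation}
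\end{theorem}

A finite Borel measure $\nu$ on $\R$, whose support has more than one point, is \emph{uniformly perfect} if there are $D>1$ and $b<1$ such that $\nu(B(x,r))\le b\,\nu(B(x,Dr))$ whenever $B(x,Dr)$ does not contain the support. Examples are Lebesgue measure on $[0,1]$, the Cantor measure, and all Ahlfors regular measures of positive dimension.

\begin{theorem}\label{perfect}
Let $\nu$ be a uniformly perfect measure on $[0,1]$ and let $A\subseteq\R^3$ be analytic. Then $\dim\pi_\theta(A)=\min\{2,\dim A\}$ for $\nu$-a.e.~$\theta$.
\end{theorem}

The next statement shows that \eqref{bound3} cannot be lowered for any $a$ and $s$, and that \eqref{bound2} is sharp for every curve when $2s-a-1\ge3/4$.

\begin{proposition}\label{sharp}
Let $0<s\le\min\{2,a\}$, $a\le3$ and $t>0$. Suppose either that $t<2s-a-1$, or that $t<s-2a/3$ and $\gamma$ is an arc of a circle. Then there is a compact set $A$ with $\dim A=\dim_PA=a$ and $\dim E_s(A)\ge t$.
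\end{proposition}

The case of Lebesgue measure in Theorem~\ref{perfect} was conjectured by F\"assler and Orponen \cite{FO}. Following work of Oberlin and Oberlin \cite{OO} and of Orponen and Venieri \cite{OV}, Harris \cite{H} obtained the almost sure lower bound $\min\{2,a,\frac a2+\frac34\}$ for $C^3$ curves. The conjecture was then proved by Gan, Guo, Guth, Harris, Maldague and Wang \cite{G6}, together with the estimate
\begin{equation}\label{old} \dim E_s(A)\le\max\{0,1+s-a\}. \end{equation}
To my knowledge, \eqref{old} and the Kaufman-type bound $\dim E_s(A)\le s$ for $s\le1$ were the best estimates available. The bound \eqref{bound1} is strictly smaller than both of them whenever $s<2$ and they are positive. For instance, if $1<a<2$, then \eqref{old} says nothing about the dimension of the set of directions in which the dimension of $A$ drops. By Theorem~\ref{general} this set has dimension at most $a/2$, and for $a\ge7/4$ it has dimension at most $a-1$, which is optimal. For projections onto lines, see \cite{PYZ,GGM}.

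In the plane, the sharp exceptional set estimate is due to Orponen and Shmerkin \cite{OS} for sets of equal Hausdorff and packing dimension, and to Ren and Wang \cite{RW} in general. The planar analogue of Theorem~\ref{perfect} is due to Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, building on \cite{OS2}. Their theorem in $\R^3$ requires the directions not to concentrate near great circles at small scales, so it does not apply to measures on a smooth curve. The planar results suggest the following.

\begin{conjecture}\label{conj}
The bound \eqref{bound3} holds for every analytic set $A\subseteq\R^3$.
\end{conjecture}

This conjecture is not proved in full here. Theorem~\ref{general} gives it when $2s-a-1\ge3/4$, and in the extreme cases $s\le 2a/3$ and $s=2$. In the remaining range the optimal bound is obtained only under the hypothesis $\dim_PA=\dim A$.

The proofs do not use decoupling, or the results of \cite{G6}. A counterexample is encoded in a function $F(x,y,z)$, which records the entropy of a measure on $A$ with respect to $\delta^x\times\delta^y\times\delta^z$ boxes adapted to the curve. On either side of the plane $x+z=2y$ the problem is locally two-dimensional, and the planar theorems give a differential inequality for $F$, a different one on each side. The main observation is that submodularity of entropy prevents $F$ from having a crease along this plane, so that both inequalities hold on it. Encoding sets by Lipschitz functions is a standard device; see \cite{OS,RW}. Submodularity for non-isotropic boxes was used by B\'enard and He \cite{BH}. Zhao and Zhao \cite{ZZ}, in work on a different problem, combined limiting entropies with the Ren--Wang theorem and a functional form of Macbeath's addition theorem \cite{M}, and these three ingredients also appear below.

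Section~\ref{planar} states the planar theorems. Section~\ref{reduction} constructs $F$, and Section~\ref{estimates}, which involves only real analysis, estimates it. Section~\ref{proofs} proves the results above, and Section~\ref{discussion} describes what is missing for Conjecture~\ref{conj}.

\section{Planar projection theorems}\label{planar}
Let $\rho$ be a dyadic number, and let $|X|_\rho$ be the number of dyadic $\rho$-cubes meeting $X$. A family $\cP$ of dyadic $\rho$-cubes is a \emph{$(\rho,m,K)$-set} if every dyadic cube of side $r\in[\rho,1]$ contains at most $Kr^m|\cP|$ of them. A \emph{$(\rho,m,\eta)$-configuration} consists of a $(\rho,m,\rho^{-\eta})$-set $\cP$ of squares in $[0,1)^2$, a family $\cJ$ of dyadic $\rho$-intervals in $[-1,1)$, and a set $G\subseteq\cP\times\cJ$ with $|G|\ge\rho^\eta|\cP||\cJ|$. Let
\[ N(G)=\max_{J\in\cJ}\big|\{V_1+\vartheta V_2:\vartheta\in J,\ V\in Q,\ (Q,J)\in G\}\big|_\rho. \]

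\begin{theorem}[{\cite[Theorem~4.1]{RW}}]\label{rw}
Given $m\in(0,2]$, $\sigma\in(0,1]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for small $\rho$. If $(\cP,\cJ,G)$ is a $(\rho,m,\eta)$-configuration and $\cJ$ is a $(\rho,\sigma,\rho^{-\eta})$-set, then
\[ N(G)\ge\rho^{\epsilon-\min\{m,(m+\sigma)/2,1\}}. \]
\end{theorem}

The statement in \cite{RW} is that if each square of a $(\rho,m,\rho^{-\eta})$-set meets a $(\rho,\sigma,\rho^{-\eta})$-set of $M$ dyadic tubes, then there are $\gtrsim\rho^{\epsilon-\min\{m,(m+\sigma)/2,1\}}M$ tubes in all. To get the form above, apply this to the squares with at least $M=\lceil\rho^\eta|\cJ|/2\rceil$ neighbours in $G$, note that the corresponding tubes number $\lesssim|\cJ|N(G)$, and decrease $\epsilon$ and $\eta$.

The rest of this section is needed only for Theorem~\ref{perfect}. Given $\Theta\subseteq\R$ and $\theta\in\Theta$, a dyadic scale $r\le1$ is \emph{$\kappa$-singular} for $(\Theta,\theta)$ if $\Theta\cap B(\theta,r)$ lies within distance $\kappa r$ of a single point. A family $\cJ$ of dyadic $\rho$-intervals is \emph{$(\rho,\kappa,K)$-spread out} if $|\cJ'|\le K2^{-\kappa N}|\cJ|$ whenever $\cJ'\subseteq\cJ$ and every point of $\bigcup\cJ'$ has at least $N$ scales in $[\rho,1]$ that are $\kappa$-singular for $\bigcup\cJ'$.

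\begin{theorem}[{\cite[Theorem~1.7]{CSWZ}, with $d=2$, $k=1$}]\label{cswz}
Given $m\in(0,2]$, $\kappa\in(0,1]$ and $\epsilon>0$, there is $\eta>0$ such that the following holds for small $\rho$. If $(\cP,\cJ,G)$ is a $(\rho,m,\eta)$-configuration and $\cJ$ is $(\rho,\kappa,\rho^{-\eta})$-spread out, then $N(G)\ge\rho^{\epsilon-\min\{m,1\}}$.
\end{theorem}

Uniformly perfect measures are spread out (\cite[\S6.1]{OS2}; see also \cite[\S2.2]{CSWZ}). This means that there are $\kappa,K>0$ such that
\begin{equation}\label{spread} \nu(\Theta)\le K2^{-\kappa N} \end{equation}
for every Borel set $\Theta$ all of whose points have at least $N$ scales that are $\kappa$-singular for $\Theta$. Property \eqref{spread} passes to restrictions of $\nu$. It also passes to bi-Lipschitz images, with a smaller $\kappa$, since a bi-Lipschitz map changes singular scales and the constant $\kappa$ by bounded factors.

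\section{Reduction to a submodular function}\label{reduction}
For $p,q\in[0,1]$, let $p\oplus q=\min\{1,p+q\}$ if $p$ and $q$ are both positive, and let $p\oplus q=0$ otherwise. Partial derivatives are denoted by $F_1,F_2,F_3$.

\begin{definition}\label{adm}
Let $0<t\le1$. A pair of functions $F:[0,1]^3\to\R$ and $\tau:[0,1]\to\R$ is \emph{$t$-admissible} if the following hold.
\begin{enumerate}
\item[(i)] $F$ and $\tau$ are nondecreasing and $1$-Lipschitz in each variable, $\tau(0)=0$, and $\tau(u)\ge tu$ for all $u$.
\item[(ii)] Each increment of $F$ in one variable is a nonincreasing function of the other two variables.
\item[(iii)] At every interior point $(x,y,z)$ where $F$ is differentiable,
\begin{align*}
F_1&\ge F_2\oplus\tau'(x-y) &&\text{if } x>y \text{ and } x+z\ge2y,\\
F_2&\ge F_3\oplus\tau'(y-z) &&\text{if } y>z \text{ and } x+z\le2y,
\end{align*}
whenever the derivative of $\tau$ in question exists.
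\end{enumerate}
\end{definition}

\begin{proposition}\label{reduce}
Let $A$ be analytic, $a=\dim A$ and $0<s<\min\{2,a\}$. Suppose that either
\begin{enumerate}
\item[(a)] $\dim E_s(A)>t>0$, or
\item[(b)] $t=1$, and $E_s(A)$ has positive outer measure for some uniformly perfect measure.
\end{enumerate}
Then there is a $t$-admissible pair $(F,\tau)$ with
\[ F(0,0,0)=0,\qquad F(1,1,0)\le s,\qquad F(r,r,r)\ge ar\quad(0\le r\le1). \]
If $\dim_PA=a$, it can be arranged that $F(r,r,r)=ar$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Take $\gamma$ to have unit speed, and let $\xi=\gamma\times\gamma'$ and $\varkappa=\det(\gamma,\gamma',\gamma'')$. Then $\xi'=-\varkappa\gamma'$ and $\gamma''=-\gamma+\varkappa\xi$. In the parameter $\int\varkappa$, the curve $\xi$ is therefore $C^2$, the vectors $\xi,\xi',\xi''$ are independent, and the first two span $\gamma^\perp$. So locally, after a linear change of coordinates and a bi-Lipschitz change of parameter, $\xi$ is a scalar multiple of $(1,\theta,\psi(\theta))$, where $\psi$ is $C^2$ and $\psi''\ne0$. Then $\pi_\theta$ is linearly equivalent to
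\begin{equation}\label{model} \Pi_\theta w=(g_w(\theta),g_w'(\theta)),\qquad g_w(\theta)=w_1+w_2\theta+w_3\psi(\theta). \end{equation}
By countable stability it may be assumed that \eqref{model} holds for $\theta\in[0,1)$, with $1\lesssim|\psi''|\le1$. For $\tilde\theta=\theta+\Delta$,
\begin{equation}\label{taylor}
\begin{aligned}
g_w(\tilde\theta)&=g_w(\theta)+\Delta g_w'(\theta)+R\,w_3,\\
g_w'(\tilde\theta)&=g_w'(\theta)+(\psi'(\tilde\theta)-\psi'(\theta))w_3,
\end{aligned}
\end{equation}
where $R=O(\Delta^2)$ does not depend on $w$.

\emph{Step 2: a bad scale.} Fix a large integer $k$. By Frostman's lemma there is a probability measure $\mu$ on a compact subset of $A$ with $\mu(B(w,r))\lesssim_kr^{a-1/k}$. If $\dim_PA=a$, choose this subset to have upper box dimension at most $a+1/k$. Let
\[ \Omega_j=\big\{(w,\theta):\mu\{w':|\Pi_\theta w'-\Pi_\theta w|\le2^{-j}\}\ge2^{-js}\big\}, \]
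and let $E$ be the Borel set of those $\theta$ such that, for $\mu$-a.e.~$w$, the pair $(w,\theta)$ lies in infinitely many $\Omega_j$. Then $E\supseteq E_s(A)$. In case (a), let $\nu$ be a probability measure on $E$ with $\nu(B(\theta,r))\lesssim_kr^t$. In case (b), let $\nu$ be the normalised restriction to $E$ of the given measure, so that \eqref{spread} holds.

By the Borel--Cantelli lemma, $(\mu\times\nu)(\Omega_j)\ge j^{-2}$ for infinitely many $j$. Take such a $j$, and let $\delta=2^{-k!\lfloor j/k!\rfloor}$. The integer $j$ is chosen so large that $j^2$, and all constants depending on $k$, are at most $\delta^{-1/k}$. From now on $o(1)$ refers to $k\to\infty$. Any fixed rational power of $\delta$ is dyadic for large $k$.

\emph{Step 3: the functions $F$ and $\tau$.} For rational $u\in[0,1]$, let $I_u$ be the dyadic $\delta^u$-interval containing $\theta$, and let $\theta_u$ be its left endpoint. For rational $P=(x,y,z)\in[0,1]^3$, let $B_u(P)$ be the triple of dyadic intervals of lengths $\delta^x,\delta^y,\delta^z$ containing $g_w(\theta_u)$, $g'_w(\theta_u)$, $w_3$ respectively. These are functions of $\omega=(w,\theta)$. Enumerate the finite tuples $\chi$ of such functions. Each tuple takes at most $\delta^{-O_\chi(1)}$ values.

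Let $M^0$ be the normalised restriction of $\mu\times\nu$ to $\Omega_j$. The function
\[ \omega\mapsto\frac{\log M^0\{\chi=\chi(\omega)\}}{\log\delta} \]
is $O_\chi(1)$ outside a set of measure $\delta$. By pigeonholing, there is a set $\Omega\subseteq\Omega_j$ with $M^0(\Omega)\gtrsim_k1$ on which this function varies by at most $1/k$, for each of the first $k$ tuples. Let $M$ be the normalised restriction of $\mu\times\nu$ to $\Omega$. If the function is $h_0+O(1/k)$ on $\Omega$, then $\chi$ takes at most $\delta^{-h_0-o(1)}$ values on $\Omega$, each with $M$-probability at most $\delta^{h_0-o(1)}$. After passing to a subsequence of $k$, there are therefore numbers $\hh(\chi)$ such that
\begin{equation}\label{aep} \frac{H(\chi)}{\log(1/\delta)}\to\hh(\chi),\qquad\frac{\log M\{\chi=\chi(\omega)\}}{\log\delta}\to\hh(\chi)\ \text{ in probability}, \end{equation}
where $H$ is Shannon entropy with respect to $M$. Define
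\[ \tau(u)=\hh(I_u),\qquad F(P)=\hh(B_1(P),I_1)-\tau(1). \]
These functions are nondecreasing and $1$-Lipschitz in each variable, so they extend to real arguments. Property (ii) holds because conditioning reduces entropy. Since $M\le\delta^{-o(1)}\mu\times\nu$, in case (a) we have $\tau(u)\ge tu$. Given $I_1$, the definition of $\Omega_j$ leaves at most $\delta^{-s-o(1)}$ values for $B_1(1,1,0)$, so $F(1,1,0)\le s$.

Call $P$ \emph{$u$-adapted} if $x-y\le u$ and $y-z\le u$. If $P$ is $u$-adapted and $u\le u'$, then \eqref{taylor} shows that, given $I_{u'}$, each of $B_u(P)$ and $B_{u'}(P)$ determines the other up to $O(1)$ choices. Moreover the mutual information of $w$ and $\theta$ under $M$ is at most $-\log(\mu\times\nu)(\Omega)=o(\log(1/\delta))$. Since $B_u(P)$ is a function of $w$ and $I_u$, conditioning it on $I_{u'}$ or on $I_1$ gives the same limiting entropy. Hence
\begin{equation}\label{product} \hh(B_u(P),I_{u'})=F(P)+\tau(u')\qquad\text{if $P$ is $u$-adapted and $u\le u'$}. \end{equation}
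Taking $u=u'=0$ shows that $F(r,r,r)$ is the limiting entropy of $w$ at scale $\delta^r$. This is zero for $r=0$, is at least $ar$, and is at most $ar$ if $\dim_PA=a$.

\emph{Step 4: property (iii) in case (a).} Let $P_0$ be a point as in (iii). For the first inequality put $v=(1,1,0)$, $e=(1,0,0)$, and let $u_0$ be the value of $x-y$ at $P_0$. For the second put $v=(0,1,1)$, $e=(0,1,0)$, and let $u_0$ be the value of $y-z$. Let $m=\partial_vF(P_0)$ and $\sigma=\tau'(u_0)$. Both may be assumed positive. It suffices to show that
\begin{equation}\label{goal} \partial_eF(P_0)\ge\min\{m,(m+\sigma)/2,1\}. \end{equation}
Indeed, write $p=\partial_eF(P_0)$ and $m=p+q$. If $p<1$ and $q>0$, then \eqref{goal} gives $p\ge q+\sigma$.

Fix $\epsilon>0$, and let $\eta$ be given by Theorem~\ref{rw}. Let $h>0$ be small and rational. Choose a rational point $P=(x,y,z)$ within $O(h)$ of $P_0$, such that $u:=x-y\ge y-z+h$ in the first case, and $u:=y-z\ge x-y$ in the second. Then $P+rv$ is $u$-adapted for $0\le r\le h$, and $P+he$ is $(u+h)$-adapted. If $h$ is small enough, then by differentiability, for $0\le r\le h$,
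\begin{equation}\label{linear} F(P+rv)-F(P)\ge mr-\tfrac{\eta h}4,\qquad\tau(u+r)-\tau(u)\ge\sigma r-\tfrac{\eta h}4. \end{equation}
Fix $h$, put $\rho=\delta^h$, and let $r,r'$ range over a finite rational $(\eta h/8)$-net of $[0,h]$ containing the endpoints. By \eqref{aep} there is an event $T$ with $M(T)\to1$, on which $M\{\chi=\chi(\omega)\}=\delta^{\hh(\chi)+o(1)}$ for each of the tuples
\[ I_u,\quad I_{u+h},\quad(B_u(P+rv),I_{u+r'}),\quad(B_u(P),B_{u+h}(P+he),I_{u+h}). \]
The exponents are given by \eqref{product}. For the last tuple the exponent is $F(P+he)+\tau(u+h)$, since its first entry is determined by the others up to $O(1)$ choices.

A \emph{cell} is a level set of $(B_u(P),I_u)$. Call a cell \emph{good} if $T$ has conditional probability at least $1/2$ in it. The good cells have total probability tending to $1$. Fix one, and define on it
\begin{align*}
V&=(\{\delta^{-x}g_w(\theta_u)\},\{\delta^{-y}g'_w(\theta_u)\}),&\vartheta&=\delta^{-u}(\theta_{u+h}-\theta_u)&&\text{in the first case},\\
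V&=(\{\delta^{-y}g'_w(\theta_u)\},\{\delta^{-z}w_3\}),&\vartheta&=\delta^{-u}(\psi'(\theta_{u+h})-\psi'(\theta_u))&&\text{in the second},
\end{align*}
where braces denote fractional parts. Knowing $B_u(P+rv)$ is the same as knowing the dyadic $\delta^r$-square containing $V$, and $\vartheta$ is a bi-Lipschitz function of $\delta^{-u}\theta_{u+h}$. Let $\cP$, $\cJ$ and $G$ consist of the $\rho$-squares containing $V$, the $\rho$-intervals containing $\vartheta$, and the pairs of these, that occur on $T$ in this cell. Comparing probabilities gives
\[ |\cP|=\delta^{F(P)-F(P+hv)+o(1)},\quad|\cJ|=\delta^{\tau(u)-\tau(u+h)+o(1)},\quad|G|=\delta^{o(1)}|\cP||\cJ|. \]
It also shows that a dyadic $\delta^r$-square contains at most a proportion $\delta^{F(P+rv)-F(P)-o(1)}$ of $\cP$, and that an interval of length $\delta^r$ contains at most a proportion $\delta^{\tau(u+r)-\tau(u)-o(1)}$ of $\cJ$. By \eqref{linear}, the hypotheses of Theorem~\ref{rw} hold for large $k$.

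Now use \eqref{taylor}. In the first case, $\delta^{-x}g_w(\theta_{u+h})$ equals $V_1+\vartheta V_2+O(\rho)$ plus a number depending only on the cell and on $I_{u+h}$; the error comes from $\delta^{2u+z-x}\le\rho$. In the second case the same holds for $\delta^{-y}g'_w(\theta_{u+h})$, with no error. So, given $I_{u+h}$, the value of $B_{u+h}(P+he)$ determines $V_1+\vartheta V_2$ up to $O(\rho)$. Counting the values that occur on $T$ gives
\[ N(G)\le\delta^{F(P)-F(P+he)-o(1)}. \]
By Theorem~\ref{rw}, $F(P+he)-F(P)\ge h(\min\{m,(m+\sigma)/2,1\}-\epsilon)$. Letting $h\to0$ and then $\epsilon\to0$ proves \eqref{goal}.

\emph{Step 5: case (b).} It will be shown that $\partial_eF(P_0)\ge\min\{m,1\}$, with no assumption on $\tau$. This implies that $F$, paired with the function $u\mapsto u$, is $1$-admissible. Let $\kappa'$ be a small multiple of the constant $\kappa$ in \eqref{spread}, and repeat Step 4 with Theorem~\ref{cswz} in place of Theorem~\ref{rw}. It only needs to be checked that, for large $k$, the family $\cJ$ is $(\rho,\kappa',\rho^{-\eta})$-spread out in at least one good cell.

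Suppose not. Then each good cell has a subfamily $\cJ'$ with $|\cJ'|>\rho^{-\eta}2^{-\kappa'N}|\cJ|$, all of whose points have at least $N$ $\kappa'$-singular scales, for some $N=O(\log(1/\delta))$. There are $\delta^{-\tau(u)+o(1)}$ intervals $I_u$ that carry a good cell. Choose one good cell over each. By pigeonholing, keep $\delta^{-\tau(u)+o(1)}$ of these intervals, with a common $N$ and at mutual distance at least $2\delta^u$. Let $\Theta$ be the union of the intervals $I_{u+h}$ that occur on $T$ in the chosen cells with $\vartheta\in\bigcup\cJ'$. Each of them has $\nu$-measure at least $\delta^{\tau(u+h)+o(1)}$, so
\[ \nu(\Theta)\ge\delta^{o(1)}\rho^{-\eta}2^{-\kappa'N}. \]
On the other hand, a $\kappa'$-singular scale $r$ for $\bigcup\cJ'$ satisfies $\kappa'r\gtrsim\rho$. It therefore gives a $\kappa$-singular scale $\delta^ur/L$ for $\Theta$ at the corresponding points, where the dyadic constant $L$ depends only on $\psi$, provided $\kappa'/\kappa$ is small enough. By \eqref{spread}, $\nu(\Theta)\le\delta^{-o(1)}2^{-\kappa N}$. This is a contradiction for large $k$.
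\end{proof}

\section{Estimates for admissible pairs}\label{estimates}
In this section $(F,\tau)$ is $t$-admissible. Write
\[ U=\tau',\qquad C(z)=F_3(1,1,z),\qquad f(r)=F(r,r,r),\qquad\Phi(r)=F(r,r,0), \]
and let $Z$ be the support of the measure $C(z)\,dz$. By (ii), $F_3(x,y,z)\ge C(z)$ whenever both sides exist. By Rademacher's theorem and (iii),
\begin{equation}\label{offplane} F_2(x,y,z)\ge C(z)\oplus U(y-z)\quad\text{for a.e.\ $(x,y,z)$ with $z<y$ and $x+z<2y$}. \end{equation}
The two inequalities in (iii) hold together only on a null set, and the next lemma makes them available there.

\begin{lemma}\label{crease}
$F$ is differentiable at almost every point of the plane $x+z=2y$.
\end{lemma}
\begin{proof}
For a.e.~$x$, the derivative $F_1(x,y',z')$ exists for all rational $y',z'$. Fix such an $x$. Let $\alpha^+(y)$ be the infimum of these derivatives over $y'<y$, $z'<2y-x$, and let $\alpha^-(y)$ be their supremum over $y'>y$, $z'>2y-x$. By (ii), $\alpha^-\le\alpha^+$, and $\alpha^+(y_2)\le\alpha^-(y_1)$ if $y_1<y_2$. Hence $\alpha^+(y)=\alpha^-(y)$ for all but countably many $y$.

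It follows that at a.e.~point $(x,y,z)$ of the plane, $\alpha^+$ and $\alpha^-$ have a common value $\alpha$, and the restriction of $F$ to the plane is differentiable. Fix such a point. By (ii), increments in the first variable near this point lie between the corresponding increments at two rational pairs, which can be chosen to have derivatives at $x$ as close to $\alpha$ as desired. Thus
\[ F(x_2,y',z')-F(x_1,y',z')=\alpha(x_2-x_1)+o(r) \]
when both points are within distance $r$ of $(x,y,z)$. Every nearby point can be joined to the plane by a short segment in the first coordinate direction, so $F$ is differentiable at $(x,y,z)$.
\end{proof}

Consequently, for a.e.~$(z,u)$ with $z,u>0$ and $z+2u<1$, the derivatives at the point $(z+2u,z+u,z)$ satisfy both $F_1\ge F_2\oplus U(u)$ and $F_2\ge F_3\oplus U(u)$. In particular, at this point,
\begin{gather}
C(z),U(u)>0\ \Longrightarrow\ F_2\ge\min\{1,C(z)+U(u)\},\ \ F_1\ge\min\{1,C(z)+2U(u)\},\label{source}\\
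F_1<1\ \Longrightarrow\ \max\{F_2,F_3\}\le1-U(u).\label{gap}
\end{gather}
Since $\tau(u)\ge tu$, outside any null set there is a sequence
\begin{equation}\label{un} u_n\downarrow0\quad\text{with}\quad U(u_n)>0,\quad\liminf U(u_n)\ge t. \end{equation}

\begin{lemma}\label{local}
At a.e.~point where $C>0$,
\[ f'\ge C+\min\{1,C+t\}+\min\{1,C+2t\},\qquad\Phi'\ge2\min\{1,C+t\}. \]
\end{lemma}
\begin{proof}
Take $u=u_n$ as in \eqref{un}, such that Lemma~\ref{crease} and \eqref{source} apply for a.e.~$z$. The derivative of $z\mapsto F(z+2u,z+u,z)$ is $F_1+F_2+F_3$, evaluated at $(z+2u,z+u,z)$. By (ii), the derivative of $z\mapsto F(z+2u,z+u,0)$ is at least $F_1+F_2$, evaluated at the same point. Integrate over an interval, apply \eqref{source}, and let $n\to\infty$. The Lebesgue differentiation theorem gives the result.
\end{proof}

\begin{lemma}\label{full}
Suppose that $\lambda>1-t$ and that $\int_r^zC\ge\lambda(z-r)$ for all $z\in[r,r']$. Then $F(r',r',r)-F(r,r,r)=2(r'-r)$.
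\end{lemma}
\begin{proof}
By continuity assume $r'<1$, and translate the variables so that $r=0$. If the conclusion fails, then for small $\epsilon>0$ the function $(1-\epsilon)(x+y)-F(x,y,0)$ attains its maximum over $[0,r']^2$ at some $(x_1,y_1)\ne(0,0)$. Let $z_1=\min\{y_1,\max\{0,2y_1-x_1\}\}$.

Suppose that $x_1>y_1$. Every interval $(x_1-\epsilon',x_1)$ contains a set of $x$ of positive measure with $F_1(x,y_1,0)<1$. For a.e.~such $x$, (ii) and \eqref{gap} give $C(z)\le1-U((x-z)/2)$ for a.e.~$z\in(\max\{0,2y_1-x\},x)$. Letting $x\uparrow x_1$,
\[ \int_{z_1}^{x_1}C\le x_1-z_1-2\tau\Big(\frac{x_1-z_1}2\Big). \]
Suppose that $z_1>0$. Every interval $(y_1-\epsilon',y_1)$ contains a set of $y$ of positive measure with $F_2(x_1,y,0)<1$. For a.e.~such $y$ and a.e.~$z<\min\{y,2y-x_1\}$, apply (ii) and \eqref{offplane} with some $x$ slightly larger than $x_1$. This gives $C(z)\le1-U(y-z)$. Letting $y\uparrow y_1$,
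\[ \int_0^{z_1}C\le z_1-\tau(y_1)+\tau(y_1-z_1). \]
With $n=\max\{x_1,y_1\}$, these two inequalities give
\[ n-\int_0^nC\ge\begin{cases}\tau(y_1),&x_1\le y_1,\\ \tau(y_1)+\tau(x_1-y_1),&y_1<x_1<2y_1,\\ 2\tau(x_1/2),&x_1\ge2y_1.\end{cases} \]
In each case the right side is at least $tn$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{threequarters}
If $t>3/4$, then $F_1(x,(x+z)/2,z)=1$ for a.e.~$(x,z)$ with $z<x$ and $C(z)>0$.
\end{lemma}
\begin{proof}
Let $(x,z)$ be a typical such pair, put $n=x-z$, and suppose that the derivative is less than $1$. By (ii), $F_1(x,x-u,x-2u)<1$ for a.e.~$u\in(0,n/2)$. By \eqref{gap},
\[ F(x,x,x)-F(x,x-\tfrac n2,z)=\int_0^{n/2}(F_2+2F_3)(x,x-u,x-2u)\,du\le3\big(\tfrac n2-\tau(\tfrac n2)\big). \]
By monotonicity and \eqref{offplane}, the left side is at least
\[ \int_{x-n/2}^xF_2(x,y,z)\,dy\ge\tau(n)-\tau(\tfrac n2). \]
Hence $2tn\le\tau(n)+2\tau(n/2)\le3n/2$, which is false.
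\end{proof}

The second part of the next lemma is a functional version of Macbeath's continuous form \cite{M} of Mann's theorem; compare \cite{ZZ}.

\begin{lemma}\label{mann}
\begin{enumerate}
\item[(a)] Let $\ell\in\{1,2\}$, and let $X:[0,1]\to[0,1]$ be measurable. Suppose that $X(z+\ell u)\ge C(z)\oplus U(u)$ for a.e.~$(z,u)$ with $u>0$ sufficiently small. Then $X\ge\min\{1,C+t\}$ a.e.~on $Z$.
\item[(b)] Suppose that $c>0$ and $\int_0^zC\ge cz$ for all $z$. Let
\[ Y(y)=\esssup_{0<z<y}\ C(z)\oplus U(y-z). \]
Then $\int_0^nY\ge n\min\{1,c+t\}$ for $0<n\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a.e.~$z$ with $C(z)>0$ and all small $r$, we have $\int_z^{z+\ell r}X\ge\ell\tau(r)\ge t\ell r$. By continuity this holds for all $z\in Z\setminus\{1\}$, so $X\ge t$ a.e.~on $Z$. On the set where $C>0$, apply the hypothesis along a sequence \eqref{un}, and use the continuity of translation in $L^1$.

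(b) Let $W$ be the closure of $\{Y<1\}$. If $Y(g)<1$, then $C(z)+U(g-z)\le1$ for a.e.~$z<g$. Also, for a.e.~$z$ with $C(z)>0$, we have $Y(y)\ge U(y-z)$ for a.e.~$y>z$. Integrating and passing to limits gives
\begin{align}
\int_r^gC&\le g-r-\tau(g-r)&&(g\in W,\ r\le g),\label{m1}\\
\int_g^{r'}Y&\ge\tau(r'-r)-\tau(g-r)&&(r\in Z,\ r\le g\le r').\label{m2}
\end{align}
By \eqref{m1}, $C\le1-t$ a.e.~on $W$. By (a), therefore, $Y\ge C+t$ a.e.~on $Z\cap W$.

For each component $(g_0,g)$ of $(0,n)\setminus W$ that meets $Z$, let
\[ r=\inf(Z\cap(g_0,g)),\qquad r'=\min\big((Z\cap[g,n])\cup\{n\}\big). \]
The intervals $(r,r')$ are pairwise disjoint, $Y=1$ on $(r,g)$, and $C=0$ a.e.~on $(g,r')$. If $g<n$, then \eqref{m1} and \eqref{m2} give
\begin{equation}\label{m3} \int_r^{r'}(Y-C)\ge\tau(r'-r)\ge t(r'-r). \end{equation}
At most one component has $g=n$. Let $r_0$ be the corresponding $r$, or $r_0=n$ if there is none. Each component of $(0,n)\setminus Z$ either lies in one of the intervals above or is disjoint from all of them. Its left endpoint is in $Z$, because $0\in Z$, so it satisfies \eqref{m3} by \eqref{m2}. The part of $(0,r_0)$ not yet covered lies in $Z\cap W$, up to a countable set. Hence $\int_0^{r_0}Y\ge\int_0^{r_0}C+tr_0\ge(c+t)r_0$. Since $Y=1$ on $(r_0,n)$, this proves (b).
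\end{proof}

\begin{proposition}\label{three}
Suppose that $c>0$ and $\int_0^zC\ge cz$ for all $z\in[0,1]$. Then $\Phi(1)-\Phi(0)$ is at least each of the following:
\begin{align}
&2\min\{1,c/(1-t)\}&&\text{if } t<1,\label{p1}\\
&\min\{1,c+t\}+c+t(1-c),\label{p2}\\
&\min\{1,c+t\}+1&&\text{if } t>3/4.\label{p3}
\end{align}
\end{proposition}
\begin{proof}
For \eqref{p1}, fix $\lambda\in(1-t,1)$ and let $D(z)=\int_0^zC-\lambda z$. Let $N$ be the closed set of $z$ such that $D(z)=\min_{[0,z]}D$. Let $(r,r')$ be a component of $(0,1)\setminus N$. Then $D\ge D(r)$ on it, so Lemma~\ref{full} and (ii) give $\Phi(r')-\Phi(r)=2(r'-r)$. If $r'\in N$ then $D(r')=D(r)$, and this increment equals $\frac2\lambda\int_r^{r'}C$. At a.e.~point of $N$ we have $C\le\lambda$, so $C/\lambda\le\min\{1,C+t\}$, and Lemma~\ref{local} gives $\Phi'\ge2C/\lambda$. With $r_0=\max N$, it follows that
\[ \Phi(1)-\Phi(0)\ge\frac2\lambda\int_0^{r_0}C+2(1-r_0)\ge2\min\{1,c/\lambda\}. \]
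Let $\lambda\downarrow1-t$.

For the other two bounds, $F(\cdot,\cdot,0)$ will be integrated along a path that depends on $Z$. Fix $n<1$ and $\epsilon>0$, and let
\[ \zeta(x)=\max\big\{0,\ \max(Z\cap[0,x])-\epsilon\big\}. \]
This function is nondecreasing, and $\zeta(x)\le x$. Let $\Gamma$ be the path from $(0,0)$ to $(n,n)$ which follows the graph $y=(x+\zeta(x))/2$, with vertical segments at the jumps and at $x=n$. Define
\[ X(x)=\esssup_{\zeta(x)<z<x}F_1\Big(x,\frac{x+z}2,z\Big),\qquad Y_\epsilon(y)=\esssup_{0<z<\zeta(y)}C(z)\oplus U(y-z), \]
with the empty supremum equal to zero. The claim is that
\begin{equation}\label{path} \Phi(n)-\Phi(0)\ge\int_0^nX+\int_0^nY_\epsilon. \end{equation}
Approximate $\Gamma$ by a sequence of staircases from $(0,0)$ to $(n,n)$. For each staircase, $\Phi(n)-\Phi(0)$ is the integral of $F_1(\cdot,\cdot,0)$ over its horizontal edges plus the integral of $F_2(\cdot,\cdot,0)$ over its vertical edges. For a.e.~$x$, the height of the staircases over $x$ tends to $(x+\zeta(x))/2$, which is less than $(x+z)/2$ when $z>\zeta(x)$. By (ii), the lower limit of the first integrand is at least $X(x)$. Next, if $(x,y)\in\Gamma$, then $y\le x\le n$ and $2y-x\ge\zeta(y)$. So if $z<\zeta(y)$, then $x<\min\{1,2y-z\}$. By \eqref{offplane}, applied with a first coordinate slightly larger than $x$, and by (ii), the lower limit of the second integrand is at least $Y_\epsilon(y)$ for a.e.~$y$. Fatou's lemma gives \eqref{path}.

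As $\epsilon\downarrow0$, $Y_\epsilon$ increases to the function $Y$ of Lemma~\ref{mann}(b). So the last integral in \eqref{path} tends to a limit that is at least $n\min\{1,c+t\}$. It remains to bound $\int_0^nX$, uniformly in $\epsilon$.

For a.e.~$x$, the set of $z\in(\zeta(x),x)$ with $C(z)>0$ has positive measure. If $t>3/4$, Lemma~\ref{threequarters} then gives $X=1$ a.e. Letting $n\uparrow1$ proves \eqref{p3}.

In general, \eqref{source} gives $X(x)\ge C(z)\oplus U((x-z)/2)$ for a.e.~$(x,z)$ with $\zeta(x)<z<x$. This range includes all pairs with $0<x-z<\epsilon$. By Lemma~\ref{mann}(a) with $\ell=2$,
\[ X\ge\min\{1,C+t\}\ge t+(1-t)C\quad\text{a.e.~on } Z. \]
Let $(r,r')$ be a component of $(0,n)\setminus Z$. Then $r>0$, and there are typical points $z\uparrow r$ with $C(z)>0$. Using these gives
\[ \int_r^{r'}X\ge2\tau\Big(\frac{r'-r}2\Big)\ge t(r'-r). \]
Hence $\int_0^nX\ge tn+(1-t)cn$. Letting $n\uparrow1$ proves \eqref{p2}.
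\end{proof}

\section{Proofs of the main theorems}\label{proofs}
The set $E_s(A)$ is the union of the sets $E_{s'}(A)$ over rational $s'<s$, and the bounds to be proved are continuous in $s$. In proving the three theorems it may therefore be assumed that $s<\min\{2,a\}$.

\begin{proof}[Proof of Theorem~\ref{regular}]
Suppose that $\dim E_s(A)>t>0$, and take the pair given by Proposition~\ref{reduce}, with $f(r)=ar$. By Lemma~\ref{local}, at a.e.~point where $C>0$,
\[ a\ge\min\{3C+3t,\ 2C+1+t,\ C+2\}. \]
Hence
\[ a-s\le F(1,1,1)-F(1,1,0)=\int_0^1C\le\max\Big\{0,\ \frac a3-t,\ \frac{a-1-t}2,\ a-2\Big\}. \]
Since $a-s>\max\{0,a-2\}$, either $t\le s-2a/3$ or $t\le2s-a-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{general} and \ref{perfect}]
Let $(F,\tau)$ be given by Proposition~\ref{reduce}. Fix $0<c<a-s$, and let $z_0\in[0,1]$ minimise $F(1,1,z)-cz$. The minimum is at most $s$, and $s<a-c\le F(1,1,1)-c$, so $z_0<1$. Restrict $F$ to $[z_0,1]^3$ and $\tau$ to $[0,1-z_0]$, and rescale domains and values by the factor $(1-z_0)^{-1}$. The result is a $t$-admissible pair which satisfies the hypothesis of Proposition~\ref{three}. If $\phi(c)$ is any of the lower bounds there, then
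\[ s\ge F(1,1,z_0)-cz_0\ge(a-c)z_0+(1-z_0)\phi(c). \]
Since $a-c>s$, this forces $\phi(c)\le s$. By continuity, $\phi(c)\le s$ also for $c=a-s$.

In case (b) of Proposition~\ref{reduce} we have $t=1$, and \eqref{p3} gives $2\le s$. This contradiction proves Theorem~\ref{perfect}, because the upper bound on $\dim\pi_\theta(A)$ is trivial.

In case (a) we have $0<t<\dim E_s(A)\le1$. Let $c=a-s$. Since $s<2$, \eqref{p1} gives $2c\le s(1-t)$. Hence
\[ t\le\frac{3s-2a}s,\qquad c+t<1. \]
Then \eqref{p2} gives $2c+t(2-c)\le s$, that is,
\[ t\le\frac{3s-2a}{s+2-a}. \]
These two bounds prove \eqref{bound1}. If $t>3/4$, then \eqref{p3} gives $1+c+t\le s$, that is, $t\le2s-a-1$. This proves \eqref{bound2}.
\end{proof}

The examples below repeat a lattice construction of Kaufman--Mattila type \cite{KM} over many scales; see \cite{OR} for almost regular examples in the plane.

\begin{proof}[Proof of Proposition~\ref{sharp}]
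Use the coordinates \eqref{model}, and distinguish two cases.

If $t<2s-a-1$, let $c=(a-1-t)/2$ and $(d_1,d_2,d_3)=(1,c+t,c)$. After a linear change of $w$, the range of $\vartheta:=\psi'(\theta)$ contains $[0,1]$.

Otherwise $\gamma$ is an arc of a circle and $2s-a-1\le t<s-2a/3$. Let $c=a/3-t$ and $(d_1,d_2,d_3)=(c+2t,c+t,c)$. The vectors $\gamma\times\gamma'$ lie on a quadratic cone, so it can be arranged that $\psi(\theta)=\theta^2/2$ and that the range of $\vartheta:=\theta$ contains $[0,1]$.

In both cases $d_i\in[0,1]$, $d_1+d_2+d_3=a$ and $d_1+d_2<s$.

Let $L_j$ be a rapidly increasing sequence of integers, and let $n_j=j^2L_j$, so that $n_{j-1}=o(L_j)$. For $L=L_j$ put
\[ \ell_0=\lfloor tL\rfloor,\qquad\ell_3=\lfloor cL\rfloor,\qquad\ell_2=\ell_3+\ell_0, \]
and put $\ell_1=L$ in the first case and $\ell_1=\ell_2+\ell_0$ in the second. Let $D_{j,i}$ be the set of positive integers congruent modulo $L_j$ to one of $1,\dots,\ell_i$. Let $A$ be the set of $w\in[0,1]^3$ such that, for all $i$ and $j$, the nonzero binary digits of $w_i$ in positions $(jL_j,(j+1)L_{j+1}]$ lie in $D_{j,i}$. The allowed positions for $w_i$ have density $d_i$, so $\dim A=\dim_PA=a$. Let $\Theta$ be the set of $\vartheta\in[0,1]$ whose nonzero digits in positions $(n_{j-1},n_j]$ lie in $D_{j,0}$, for all $j$. Each period of $D_{j,0}$ begins with its allowed block, so the allowed positions have lower density $t$, and $\dim\Theta=t$.

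Fix $\vartheta\in\Theta$ and a large $j$, and write $k=j^2$. Since $n_{j-1}\le\ell_0$, all nonzero digits of $\vartheta$ up to position $n_j$ lie in $D_{j,0}$. There are only $2^{o(n_j)}$ choices for the first $jL_j$ digits of the coordinates of $w\in A$; fix them and subtract them. Up to errors $O(2^{-n_j})$, what remains of $w_i$ has the form
\[ 2^{-\ell_i}\sum_{0\le m<k}b_m2^{-mL},\qquad b_m\in\mathbb{Z}\cap[0,2^{\ell_i}), \]
and $\vartheta$ has the same form with $\ell_0$. Multiplying out, $w_2+\vartheta w_3$ has this form with $\ell_2$, with coefficients $0\le b_m\le2k2^{\ell_2}$ and error $O(k2^{-n_j})$. So $g_w'(\theta)$ meets at most $k^{O(k)}2^{k\ell_2}=2^{(d_2+o(1))n_j}$ intervals of length $2^{-n_j}$. In the second case, the same calculation for $2w_1+2w_2\vartheta+w_3\vartheta^2$ shows that $g_w(\theta)$ meets at most $2^{(d_1+o(1))n_j}$ such intervals. In the first case that bound is trivial. Hence $\dim\Pi_\theta(A)\le d_1+d_2<s$ whenever $\vartheta\in\Theta$.
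\end{proof}

\section{Further improvement and related problems}\label{discussion}
By the argument in Section~\ref{proofs}, Conjecture~\ref{conj} would follow if the conclusion of Proposition~\ref{three} could be strengthened to
\begin{equation}\label{open} \Phi(1)-\Phi(0)\ge\min\{2c+3t,\ 1+c+t,\ 2\}. \end{equation}
This is a question about Lipschitz functions alone. It is \eqref{p3} when $t>3/4$. It also holds when $F$ is a sum of three functions of one variable, by two applications of Lemma~\ref{mann}(b). In general the first application gives information on $F_2$ where $x+z\le2y$, while the second needs it where $x+z\ge2y$, and $F_2$ may decrease between these regions. I have not been able to prove or disprove \eqref{open} for $t\le3/4$.

The examples for the term $s-2a/3$ use the fact that the curve is a conic. I do not know whether this term can be lowered for other curves.

\end{document}
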